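\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,geometry,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{{\mathsf 1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\G}{\mathscr G}
\newcommand{\St}{\mathscr S}
\newcommand{\Co}{\mathscr C}
\newcommand{\Hs}{\mathfrak H}
\newcommand{\Text}{T_{\rm ext}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The contact process on dynamical scale-free networks: a short proof]
{A short proof of the phase diagram for the contact process on dynamical scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:} Jacob, Linker and M\"orters found the phases of fast and slow extinction, and the metastable exponents, of the contact process on four families of scale-free graphs with independently updating edges. We give a short, self-contained proof of their theorem. All lower bounds come from one union bound over sets of strong vertices in a single time block. The upper bounds are first moment estimates, and a power function serves as test function in every phase.}
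\end{quote}
\smallskip

\begin{quote}
{\small {\bf R\'esum\'e:} Jacob, Linker et M\"orters ont d\'etermin\'e les phases d'extinction rapide et lente, ainsi que les exposants m\'etastables, du processus de contact sur quatre familles de graphes invariants d'\'echelle dont les ar\^etes se renouvellent ind\'ependamment. Nous donnons une preuve courte et autonome de leur th\'eor\`eme. Les minorations proviennent d'une m\^eme borne d'union, les majorations de calculs de premier moment.}
\end{quote}

\vspace{0.3cm}

\noindent\emph{MSc Classification:} Primary 05C82; Secondary 82C22.

\section{Introduction}

How long an infection persists in a network depends both on how unevenly the contacts are distributed and on how quickly they change. The contact process is the standard model in which to study this. Infected vertices become healthy at rate one, and pass the infection along each adjacent edge at rate $\lambda>0$. On a finite graph the infection disappears at a random \emph{extinction time}, and one asks how this time grows with the size of the graph.
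\medskip

On static scale-free graphs extinction is slow however small $\lambda$ is \cite{BB+,CD09}. The reason is that a vertex of degree much larger than $\lambda^{-2}$ is reinfected by its neighbours many times over, an effect that goes back to Pemantle \cite{P92}. Before extinction the proportion of infected vertices stays close to a \emph{metastable density}, which decays like a power of $\lambda$ as $\lambda\downarrow0$. This power was found by Mountford, Valesin and Yao \cite{MVY13} for the configuration model and by Can \cite{VHC17} for preferential attachment graphs.
\medskip

A moving network weakens the reinfection effect. Networks in which a vertex renews all its edges at once are studied in \cite{JM17,JLM19,JLM24}. In \cite{JLM22} Jacob, Linker and M\"orters let every edge be renewed on its own, at a speed tuned by a parameter $\eta\in\R$, and obtain the phase diagram for four types of connection probabilities. They show that the infection is sustained by a small set of strong vertices, the \emph{stars}, in one of three ways. The stars may infect each other along an edge (\emph{quick direct spreading}) or through a common neighbour (\emph{quick indirect spreading}), or each star may hold the infection with the help of its neighbours (\emph{local survival}).
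\medskip

The proof in \cite{JLM22}, which is the only one we know of, is long. Each of the three strategies has its own survival argument. For $\eta\ge0$ the upper bounds use a coupling with an auxiliary process and a supermartingale for that process. For $\eta\le0$ they use a truncation of the degrees in an evolving tree, further supermartingales and operator norm estimates. These bounds are then evaluated kernel by kernel and phase by phase, and for some steps the reader is referred to \cite{JLM19}.
\medskip

The purpose of this paper is to prove the whole theorem without these devices. We use the graphical representation, first and second moments, and Hoeffding's inequality for binomial variables, and we take no result from the papers above. The new steps and the borrowed ideas are described in Section~2, after the statement.

\section{Main results}

Fix $\beta,\varkappa>0$, $\gamma\in(0,1)$ and $\eta\in\R$, and put $\tau=1+1/\gamma$ and $\eta^+=\eta\vee0$. The four kernels of \cite{JLM22} can all be written as
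\[
p(x,y)=\beta\,(x\wedge y)^{-\mu}(x\vee y)^{-\nu},\qquad x,y\in(0,1],
\]
where
\begin{itemize}
\item $(\mu,\nu)=(\gamma,\gamma)$ for the \emph{factor kernel},
\item $(\mu,\nu)=(\gamma,1-\gamma)$ for the \emph{preferential attachment kernel},
\item $(\mu,\nu)=(\gamma,0)$ for the \emph{strong kernel},
\item $(\mu,\nu)=(0,1+\gamma)$ for the \emph{weak kernel}.
\end{itemize}
Each is nonincreasing in both arguments, and integration gives a constant $C$ with
\begin{equation}\label{degree}
\int_0^1p(x,y)\,\de y\le Cx^{-\gamma}\qquad\text{for all }x\in(0,1].
\end{equation}
For distinct $i,j\in[N]=\{1,\dots,N\}$ let
\[
p_{ij}=\tfrac1N\,p\big(\tfrac iN,\tfrac jN\big)\wedge1,\qquad
\kappa_{ij}=\varkappa\big(\tfrac Ni\big)^{\gamma\eta}+\varkappa\big(\tfrac Nj\big)^{\gamma\eta}.
\]
In the network $(\G_t\colon t\ge0)$ on $[N]$ the pairs evolve independently. The pair $\{i,j\}$ updates at rate $\kappa_{ij}$. At time zero and at each update it is declared an edge with probability $p_{ij}$, independently of the past. The network is stationary, and $\tau$ is the power-law exponent of its degrees.
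\medskip

Let $X_t\subset[N]$ be the infected set of the contact process on this network with $X_0=[N]$. Write $\Text$ for its extinction time and $I_N(t)=\frac1N\E|X_t|$. We use the terminology of \cite{JLM22}.
\begin{itemize}
\item \emph{Fast extinction} means that, for all sufficiently small $\lambda$, the mean $\E\Text$ is at most a power of $\log N$.
\item \emph{Slow extinction} means that every $\lambda>0$ admits $\eps>0$ with $\P(\Text\ge e^{\eps N})\to1$.
\item \emph{Metastability} means that, for some $\eps=\eps(\lambda)>0$, any two sequences $s_N,t_N\to\infty$ bounded by $e^{\eps N}$ satisfy $\liminf I_N(t_N)>0$ and $I_N(s_N)-I_N(t_N)\to0$.
\end{itemize}
Under metastability $\rho^-(\lambda)=\liminf I_N(t_N)$ and $\rho^+(\lambda)=\limsup I_N(t_N)$ do not depend on the sequence. If $\log\rho^\pm(\lambda)/\log\lambda$ have a common limit $\xi$ as $\lambda\downarrow0$, it is called the \emph{metastable exponent}.

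\begin{theorem}[Jacob, Linker and M\"orters \cite{JLM22}]\label{main}\
\begin{itemize}
\item[(a)] For the \textbf{factor kernel}:
\begin{itemize}
\item[(i)] If $\eta\ge\frac12$ and $\tau>3$, extinction is fast.
\item[(ii)] If $\eta<\frac12$ or $\tau<3$, extinction is slow, the process is metastable for every $\lambda>0$, and
\[
\xi=\begin{cases}\frac1{3-\tau}&\text{if }\tau\le\frac52+\eta^+,\\[1mm]
\frac{2\tau-3-2\eta^+}{1-2\eta^+}&\text{if }\tau>\frac52+\eta^+.\end{cases}
\]
\end{itemize}
\item[(b)] For the \textbf{preferential attachment kernel} and the \textbf{strong kernel}:
\begin{itemize}
\item[(i)] If $\eta\ge\frac12$ and $\tau>3$, extinction is fast.
\item[(ii)] If $\eta<\frac12$ or $\tau<3$, extinction is slow, the process is metastable for every $\lambda>0$, and
\[
\xi=\begin{cases}\frac{\tau-1}{3-\tau}&\text{if }\tau<2+2\eta^+,\\[1mm]
\frac{2\tau-3-2\eta^+}{1-2\eta^+}&\text{if }\tau\ge2+2\eta^+.\end{cases}
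\]
\end{itemize}
\item[(c)] For the \textbf{weak kernel} extinction is always slow, the process is metastable for every $\lambda>0$, and $\xi=\tau-1$.
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem~1 of \cite{JLM22}, with the cases $\eta\le0$ and $\eta>0$ merged by means of $\eta^+$. Beyond it, that paper treats more general kernels and bounds $\rho^\pm$ up to constant or logarithmic factors. We do not recover these refinements. Allowing errors of size $\lambda^{o(1)}$, as the theorem does, is one source of the simplification.
\end{remark}

All the slow phases are described by one formula. Define
\begin{equation}\label{omega}
\omega=\max\big\{\mu+\nu-1,\ \mu-\tfrac12,\ \gamma(\tfrac12-\eta^+)\big\},\qquad \chi=\min\{1,\,1-\mu+\omega\}.
\end{equation}
The three terms in $\omega$ belong to direct spreading, indirect spreading and local survival, in this order. We shall prove the fast extinction statements, and that
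\begin{equation}\label{claim}
\text{if $\omega>0$, then there is slow extinction and metastability, with $\xi=\chi/\omega$.}
\end{equation}
Let us check that this gives Theorem~\ref{main}. For the weak kernel $\omega=\gamma$ and $\chi=1$, so $\xi=\tau-1$. For the other kernels $\omega>0$ exactly when $\eta<\frac12$ or $\tau<3$. In that case $\omega<\gamma=\mu$, so $\xi=1+(1-\gamma)/\omega$, and $\omega$ is the larger of $\gamma(\frac12-\eta^+)$ and
\begin{itemize}
\item $2\gamma-1$ for the factor kernel, which prevails when $\tau\le\frac52+\eta^+$;
\item $\gamma-\frac12$ for the preferential attachment and strong kernels, which prevails when $\tau\le2+2\eta^+$.
\end{itemize}
These three values of $\omega$ give $\xi=\frac{2\tau-3-2\eta^+}{1-2\eta^+}$, $\frac1{3-\tau}$ and $\frac{\tau-1}{3-\tau}$, respectively.
\medskip

We now describe the proofs. Throughout the slow phases the stars have index of order $aN$, where $a=\lambda^{1/\ell}$. We take $\ell<\omega$ for lower bounds and $\ell>\omega$ for upper bounds.
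\medskip

For the \emph{lower bounds} we show that, within one time block, any half of the stars infects any other half, except with exponentially small probability. As this holds for all sets at once, stationarity is enough to repeat it, and the dependence between blocks plays no role. The strategies and the division into stars and connectors are from \cite{JLM22}. So is the use of a union bound over sets for the quick strategies, which follows Cator and Don \cite{CD18}. The new point is that local survival fits the same scheme. A block of length polynomial in $1/\lambda$ suffices, during which a star bridges every gap caused by its recoveries and edges between stars do all the spreading. For \emph{metastability} we keep the idea of \cite{JLM22} to let the process meet its dual, and implement it by one estimate for a two-state Markov chain.
\medskip

For the \emph{upper bounds} with $\eta\le0$ we count infection paths along a given walk, as is done on static graphs in \cite{LMSV,GG22,BKV}. We observe that walks of \emph{bounded} length suffice. They can be sorted by shape, as in Wigner's moment method, so that degrees need no truncation and the network dynamics drops out. For $\eta\ge0$ we derive a closed linear inequality for the infection probabilities. Such inequalities are classical on static graphs \cite{GMT05}, see \cite{ATH16} for a refinement using pairs. Ours distinguishes whether an edge has been used since its last update. This distinction is the idea behind the wait-and-see process of \cite{JM17,JLM19,JLM22}, and our hypotheses are close to those in the supermartingale bound of \cite{JLM22}, but no auxiliary process is needed. Both upper bounds have the same hypotheses, and for all slow phases together these are verified by evaluating one function at the corners of a square.
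\medskip

Section~3 contains the lower bounds and metastability, and Section~4 the upper bounds. The letters $c,C$ denote positive constants that may change from line to line and depend only on the kernel, $\eta$, $\varkappa$ and $\ell$. We always fix $\lambda$ first and then take $N$ large.

\section{Lower bounds}

\subsection{Graphical representation and lower bounds framework}\label{sec:graphical}

We build the model from the following independent objects.
\begin{enumerate}
\item For each pair $e$, a Poisson process of \emph{updates} of rate $\kappa_e$, and independent \emph{coins} with success probability $p_e$, one for time zero and one for each update. The latest coin determines whether $e$ is present.
\item For each pair $e$, a Poisson process of \emph{attempts} of rate $\lambda$. An attempt made while $e$ is present is an \emph{arrow}, and can be crossed in either direction.
\item For each vertex, a Poisson process of \emph{recovery marks} of rate one.
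\end{enumerate}
An \emph{infection path} moves forward in time, changes vertex only by crossing arrows, and meets no recovery mark. A vertex is infected at time $t$ if an infection path from an initially infected vertex ends there at time $t$. We write $X^i_t$ for the process started from $\{i\}$.

The state of $e$, with $1$ meaning present, is a stationary reversible Markov chain with transition probabilities
\begin{equation}\label{chain}
P_t(u,v)=e^{-\kappa_et}\one_{u=v}+(1-e^{-\kappa_et})\,p_e^{\,v}(1-p_e)^{1-v},\qquad u,v\in\{0,1\}.
\end{equation}
So the joint law of arrows and recovery marks is invariant under shifts and reversal of time. Reversal shows that $\{i\colon X^i_t\ne\emptyset\}$ has the law of $X_t$, whence
\begin{equation}\label{dual}
I_N(t)=\frac1N\sum_{i=1}^N\P(X^i_t\ne\emptyset).
\end{equation}
The process is increasing in $\lambda$, in the initial set and in the set of vertices it may use. By shift invariance, the process started with every available vertex infected is stochastically decreasing in time. Finally, looking at the first attempt in an interval of length $t$ gives
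\begin{equation}\label{arrow}
\P(e\text{ has an arrow in the interval})\ge(1-e^{-\lambda t})\,p_e.
\end{equation}

For the rest of this section assume $\omega>0$. Fix $0<\ell<\omega$, let $a=\lambda^{1/\ell}$ with $\lambda$ small, and define the \emph{stars} and \emph{connectors} by
\[
\St=\{i\colon aN/2<i\le aN\},\qquad\Co=\{z\colon N/2<z\le3N/4\}.
\]
For large $N$ the number $n=|\St|$ lies between $aN/3$ and $aN$. Moreover, for $i,j\in\St$ and any other vertex $z$,
\begin{equation}\label{rates}
p_{ij}\ge\frac{\beta a^{-\mu-\nu}}N,\qquad p_{iz}\ge\frac{\beta a^{-\mu}}N,\qquad\kappa_{iz}\ge c\,a^{\gamma|\eta|}.
\end{equation}

\begin{theorem}\label{lower}
For every sufficiently small $\lambda$ there is $\eps>0$ such that, for large $N$ and all $t\le e^{\eps N}$,
\begin{equation}\label{half}
\P\big(|X_t\cap\St|\ge n/2\big)\ge1-e^{-\eps N},
\end{equation}
and
\begin{equation}\label{lowerdensity}
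I_N(t)\ge c\,a^{\min\{1,\,1-\mu+\ell\}}.
\end{equation}
\end{theorem}

Given $T>0$, call $A,B\subset\St$ \emph{linked} if some infection path in $\St\cup\Co$ leads from $A$ at time $0$ to $B$ at time $T$. Each survival strategy is a way of proving the following statement.

\begin{proposition}\label{block}
For every sufficiently small $\lambda$ there are $T,\eps'>0$ such that, for large $N$, one can find a $\sigma$-algebra $\Hs$ and an $\Hs$-measurable set of \emph{good} stars with these properties.
\begin{itemize}
\item[(i)] Each good star is linked to itself, and with probability at least $1-e^{-\eps'N}$ there are at least $3n/4$ good stars.
\item[(ii)] Let $A,B\subset\St$ be disjoint and of size at least $n/4$. On the event that all their elements are good,
$\P(A\text{ and }B\text{ are not linked}\mid\Hs)\le e^{-2n}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{lower}]
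Suppose there are at least $3n/4$ good stars and two sets of at least $n/2$ stars are not linked. Then their good parts are disjoint, have size at least $n/4$, and are not linked. There are $3^n$ pairs of disjoint subsets of $\St$. Hence, for some $\eps>0$, outside an event of probability
\[
e^{-\eps'N}+3^ne^{-2n}\le e^{-3\eps N},
\]
any two sets of at least $n/2$ stars are linked. When this holds, any $n/2$ or more stars infected at time $0$ produce at least $n/2$ infected stars at time $T$, since they are not linked to the set of stars they fail to infect.

Let $X^\circ$ be the process restricted to $\St\cup\Co$ and started with all these vertices infected. By shift invariance and a union bound over the blocks $[kT,(k+1)T]$, it satisfies \eqref{half} at time $\lceil e^{\eps N}/T\rceil T$. By monotonicity it does so at all earlier times. As $X^\circ_t\subset X_t$, this proves \eqref{half} and $I_N(t)\ge ca$.

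Now take a vertex $z>3N/4$. The pairs containing $z$, and all recovery marks after time $t$, are independent of $X^\circ_t$. By \eqref{arrow} and \eqref{rates}, with probability at least $c\lambda a^{-\mu}/N$ a given star has no recovery mark in $[t,t+1]$ and shares an arrow with $z$ in this interval. These events are independent for different stars. Asking also that $z$ has no recovery mark in $[t,t+1]$, we get
\[
\P(z\in X_{t+1})\ge c\big(1-\exp(-c\lambda a^{1-\mu})\big)\ge c\,a^{1-\mu+\ell}.
\]
Sum over $z$ and use $I_N(t)\ge I_N(t+1)$ to complete the proof of \eqref{lowerdensity}.
\end{proof}

We prove Proposition~\ref{block} in three cases, according to which term attains the maximum in \eqref{omega}.

\subsection{Quick strategies}

In the first two cases let $T=\frac1{10}$, let $\Hs$ be generated by the recovery marks of the stars, and call a star good if it has no such mark in $[0,T]$. Stars are good independently with probability $e^{-T}>0.9$, so (i) follows from Hoeffding's inequality. Let $A,B$ be as in (ii).

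\subsubsection*{Quick direct spreading}
Suppose $\omega=\mu+\nu-1$. Any arrow between $A$ and $B$ during $[0,T]$ links the two sets. There are at least $n^2/16$ independent pairs, so by \eqref{arrow} and \eqref{rates} the probability of no such arrow is at most
\[
\exp\big(-c\lambda a^{-\mu-\nu}n^2/N\big)\le\exp\big(-c\,a^{\ell-\omega}n\big).
\]
As $\ell<\omega$, this is below $e^{-2n}$ for small $\lambda$.

\subsubsection*{Quick indirect spreading}
Suppose $\omega=\mu-\frac12$. A connector links the two sets if it has no recovery mark in $[0,T]$, shares an arrow with $A$ during $[0,T/2]$, and shares an arrow with $B$ during $[T/2,T]$. These three events are independent, and each of the last two has probability at least $c\lambda a^{1-\mu}$. Different connectors succeed independently, so all fail with probability at most
\[
\exp\big(-c\lambda^2a^{2-2\mu}N\big)\le\exp\big(-c\,a^{2(\ell-\omega)}n\big).
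\]
Again this is below $e^{-2n}$ for small $\lambda$.

\subsection{Local survival}

Suppose $\omega=\gamma(\frac12-\eta^+)$. This excludes the weak kernel, so $\mu=\gamma$. Put
\[
\delta=\tfrac12(\omega-\ell),\qquad h=a^{\gamma\eta^++\delta},\qquad J=\big\lceil h^{-1}a^{-2-\ell-\gamma|\eta|}\big\rceil,\qquad T=Jh.
\]
Then $\lambda^2h^2a^{-\gamma}=a^{-2\delta}$, and $\kappa_{iz}h\le Ca^\delta$ for $i\in\St$ and $z\in\Co$. As $J$ grows only polynomially in $1/a$, we can fix $m\in\N$, independent of $\lambda$, such that $Jh^m\to0$ as $\lambda\downarrow0$.

Cut $[0,T]$ into $J$ \emph{cells} of length $h$. A cell is \emph{quiet} for a star $i$ if $i$ has no recovery mark in it. Two cells $k<k'$ are \emph{bridged} for $i$ if there is a connector $z$ with no recovery mark in the cells $k,\dots,k'$, such that $\{i,z\}$ has an arrow in the last third of cell $k$ and an arrow in the first third of cell $k'$. Call $i$ good if
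\begin{itemize}
\item[(Q)] the first cell, the last cell, at least three quarters of all cells, and at least one of any $m$ consecutive cells are quiet for $i$; and
\item[(B)] all cells $k<k'\le k+m$ are bridged for $i$.
\end{itemize}
Let $\Hs$ be generated by all recovery marks and by the updates, coins and attempts of the pairs between $\St$ and $\Co$.

If $i$ is good, we can pass from each quiet cell to the next quiet cell over a bridge. This gives an infection path from $(i,0)$ to $(i,T)$ which \emph{stays at $i$ throughout the middle third of every quiet cell}. In particular $i$ is linked to itself.

\begin{proof}[Proof of (i)]
Cells fail to be quiet independently, each with probability at most $h$. By Markov's inequality and a union bound, (Q) fails with probability at most $2h+4h+Jh^m$.

For small $\lambda$ we have $(m+1)h\le\frac1{10}$. By Hoeffding's inequality, outside an event of probability $Je^{-cN}$ every run of at most $m+1$ consecutive cells has at least $N/10$ connectors with no recovery mark in it. Condition on recovery marks of the connectors with this property. The stars are then good independently of each other.

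Fix a star $i$, cells $k<k'\le k+m$, and a connector $z$ with no recovery mark in the cells $k,\dots,k'$. It provides a bridge if $\{i,z\}$ is present at the start of cell $k$, does not update until the end of cell $k'$, and has an attempt in each of the two required thirds. This has probability at least
\[
p_{iz}\,e^{-\kappa_{iz}(m+1)h}\big(1-e^{-\lambda h/3}\big)^2\ge\frac{c\lambda^2h^2a^{-\gamma}}N=\frac{c\,a^{-2\delta}}N,
\]
independently for different $z$. So (B) fails with probability at most $Jm\exp(-ca^{-2\delta})$.

Both failure bounds vanish as $\lambda\downarrow0$. For small $\lambda$ each star is therefore good with conditional probability at least $0.9$, and Hoeffding's inequality gives (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Condition on $\Hs$, which leaves the pairs within $\St$ independent and with their original law. Take $i\in A$ and $j\in B$, and let $F$ be the union of the middle thirds of the cells that are quiet for both. Its length satisfies $|F|\ge T/6$. An arrow of $\{i,j\}$ in $F$ links $A$ and $B$: follow the path of $i$ up to the arrow, and the path of $j$ after it.

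Let $Z$ count these arrows. Its mean $\zeta=\lambda p_{ij}|F|$ is at most one for large $N$, and by \eqref{chain},
\[
\E Z^2\le\zeta+\lambda^2\int_F\int_Fp_{ij}\big(p_{ij}+e^{-\kappa_{ij}|t-t'|}\big)\,\de t\,\de t'\le\zeta\Big(2+\frac{2\lambda}{\kappa_{ij}}\Big).
\]
The Cauchy--Schwarz inequality, \eqref{rates} and the choice of $T$ give
\[
\P(Z>0)\ge\frac{\zeta^2}{\E Z^2}\ge\frac{c\,a^{\gamma|\eta|}\lambda T}N\ge\frac c{a^2N}.
\]
So all of the at least $n^2/16$ pairs fail with probability at most $\exp(-cn/a)$, which is below $e^{-2n}$ for small $\lambda$.
\end{proof}

This completes the proof of Proposition~\ref{block}, and hence of Theorem~\ref{lower}.

\subsection{Metastability}

\begin{proposition}\label{meta}
If $\omega>0$, there is slow extinction, and the process is metastable for every $\lambda>0$.
\end{proposition}

Fix any $\lambda>0$. Apply Theorem~\ref{lower} with a sufficiently small infection rate $\lambda_0\le\lambda$, and keep the resulting $a$, $\St$ and $\eps$. By monotonicity \eqref{half} holds at rate $\lambda$ too. This gives slow extinction and $\liminf I_N(t_N)>0$ for $t_N\le t^*:=e^{\eps N}$. For the remaining assertion we need to know that conditioning on the network at two times does not suppress the arrows between them.

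\begin{lemma}\label{pinned}
There is $q>0$ such that the following holds for large $N$. For any pair $e$ containing a star, given any states of $e$ at times $0$ and $1$, the probability that $e$ has an arrow in $(0,1)$ is at least $q/N$.
\end{lemma}

\begin{proof}
We have $\beta/N\le p_e\le p(\frac1N,\frac a2)/N\le\frac12$ for large $N$, because $\mu<1$. By \eqref{rates} the number $b=1-e^{-\kappa_e/3}$ is bounded away from zero, uniformly in $e$ and $N$. Let $t\in[\frac13,\frac23]$. From \eqref{chain},
\[
P_t(u,1)\ge bp_e,\qquad P_{1-t}(1,1)\ge P_1(u,1),\qquad P_{1-t}(1,0)\ge b/2.
\]
Given the states $u$ and $v$ at times $0$ and $1$, the pair is therefore present at time $t$ with probability
\[
\frac{P_t(u,1)P_{1-t}(1,v)}{P_1(u,v)}\ge\frac{b^2p_e}2.
\]
Apply this at the first attempt in $[\frac13,\frac23]$, which exists with probability $1-e^{-\lambda/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{meta}]
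As $I_N$ is nonincreasing, it suffices by \eqref{dual} to show that
\begin{equation}\label{gap}
\lim_{t\to\infty}\limsup_{N\to\infty}\max_{i\in[N]}\P\big(X^i_t\ne\emptyset,\,X^i_{t^*}=\emptyset\big)=0.
\end{equation}
Fix $r,t\in\N$ and let $\sigma$ be the first integer $k\ge0$ with $|X^i_k|\ge r$.

Condition on the history up to an integer time $k$, and suppose some vertex $j$ is infected at that time. With probability $e^{-1}$ it has no recovery mark in $[k,k+1]$. By Lemma~\ref{pinned} each other star, independently and with probability at least $e^{-1}q/N$, shares an arrow with $j$ and has no recovery mark in this interval. Since $n\ge aN/3$, we get $|X^i_{k+1}|\ge r$ with probability at least some $q_r>0$, uniformly in large $N$. Hence
\[
\P(X^i_t\ne\emptyset,\,\sigma>t)\le(1-q_r)^t.
\]

Now fix $k\le t$, and let $D$ be the set of stars from which an infection path runs from time $k+1$ to time $t^*$. Time reversal and \eqref{half} give $\P(|D|<n/2)\le e^{-\eps N}$. Condition on the network, the attempts and the recovery marks at all times outside $(k,k+1)$. This determines $\{\sigma=k\}$, $X^i_k$ and $D$. Inside the interval the pairs remain independent, and each is conditioned only on its states at the two endpoints.

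Suppose $\sigma=k$ and $|D|\ge n/2$, and choose $r$ vertices of $X^i_k$. Let $A$ consist of those with no recovery mark in $(k,k+1)$, and let $B$ consist of the unchosen vertices of $D$ with no such mark. An arrow between $A$ and $B$ in $(k,k+1)$ implies $X^i_{t^*}\ne\emptyset$. With probability $1-o(1)$ we have $|B|\ge n/10\ge aN/30$. By Lemma~\ref{pinned} the conditional probability of no such arrow is thus at most
\[
\E e^{-qa|A|/30}+o(1)=\vartheta^r+o(1),\qquad\text{where }\vartheta=1-e^{-1}(1-e^{-qa/30})<1,
\]
with an error uniform in the conditioning. Summing over the disjoint events $\{\sigma=k\}$, $k\le t$, bounds the $\limsup$ in \eqref{gap} by $(1-q_r)^t+\vartheta^r$. Let $t\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Upper bounds}

All upper bounds come from the following theorem.

\begin{theorem}\label{upper}
Let $a\in[0,1)$ and $\lambda\le\theta\le1$. Let $s\colon(0,1]\to[1,\infty)$ be nonincreasing, constant on $(0,a]$, and such that $\bar s=\int_0^1s(x)\,\de x<\infty$. Suppose that, for all $x\in(a,1]$,
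\begin{align}
\lambda\int_0^1p(x,y)s(y)\,\de y&\le\theta s(x),\label{U1}\\
\lambda^2x^{2\gamma\eta^+}\int_0^1p(x,y)\,\de y&\le\theta^2.\label{U2}
\end{align}
\begin{itemize}
\item[(a)] If $\eta\le0$ and $a>0$, then for every $L\in\N$ and every sequence $t_N\to\infty$,
\[
\limsup_{N\to\infty}I_N(t_N)\le(L+1)!\;\bar s\,\Big(\frac1{s(a)}+\theta^L\Big).
\]
\item[(b)] If $\eta\ge0$ and $\theta+8\theta^2/\varkappa^2\le\frac12$, then for all $N$ and $t$,
\[
I_N(t)\le\bar s\,\Big(\frac1{s(a)}+2e^{-\varrho t}\Big),
\]
where $\varrho=\min\{\frac14,\frac\varkappa2\}$, and $1/s(a)$ is read as zero if $a=0$.
\end{itemize}
\end{theorem}

Write $s_i=s(i/N)$ and $V=\{i\in[N]\colon i>aN\}$. Since $p$ and $s$ are nonincreasing, sums are bounded by the corresponding integrals. Thus $\frac1N\sum_is_i\le\bar s$ and, for $i\in V$,
\begin{equation}\label{discrete}
\lambda\sum_jp_{ij}s_j\le\theta s_i,\qquad\lambda^2\big(\tfrac iN\big)^{2\gamma\eta^+}\sum_jp_{ij}\le\theta^2.
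\end{equation}

\subsection{Upper bound by duality}

Here $\eta\le0$ and $a>0$. A \emph{walk} of length $l$ is a sequence $w=(i_0,\dots,i_l)$ of vertices in which consecutive entries differ. Let $\Pi(w)$ be the product of $p_e$ over the \emph{distinct} pairs $e$ crossed by $w$, and let
\[
Z_l=\frac1N\sum_{w\in V^{l+1}}\lambda^l\,\Pi(w)\,s_{i_l},
\]
where the sum runs over the walks of length $l$ in $V$.

\begin{lemma}\label{walks}
For every $l\ge0$ we have $\limsup_{N\to\infty}Z_l\le(l+1)!\,\theta^l\,\bar s$.
\end{lemma}

\begin{proof}
Sort the walks by their \emph{shape}, the partition of $\{0,\dots,l\}$ that records which entries coincide. There are at most $(l+1)!$ shapes. A shape determines the connected graph traced by the walk, up to the names of its vertices.

If this graph has $v$ vertices and contains a cycle, it has at least $v$ edges. Within $V$ we have $p_e\le p(a,a)/N$, so the shape contributes $O(N^{-1}N^vN^{-v})=o(1)$.

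Otherwise the graph is a tree. Let it have $d$ edges on the path from $i_0$ to $i_l$, and $d'$ other edges. Each of the latter is crossed at least twice, so $l\ge d+2d'$. We sum over the names of the vertices one at a time, using \eqref{discrete}. First remove the vertices off the path, leaf by leaf. Each gives a factor of at most $(\theta/\lambda)^2$. Then work back along the path from $i_l$ to $i_0$. Each step gives a factor of at most $\theta/\lambda$ and moves the weight $s$ to the preceding vertex. As $\lambda\le\theta$, the shape contributes at most
$\lambda^l(\theta/\lambda)^{d+2d'}\bar s\le\theta^l\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(a)]
Fix a walk $w$ of length $l$ and times $0<t_1<\dots<t_l$. The probability that the $k$th pair of $w$ is present at time $t_k$ for all $k$ is at most $\Pi(w)$. Indeed, keep only the first crossing of each pair, and use stationarity and the independence of the pairs. A path of duration $t$ avoids all recovery marks with probability $e^{-t}$. Integrating over the times of the attempts, we see that the expected number of infection paths which start at time $0$ and follow $w$ is at most
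\[
\lambda^l\Pi(w)\int_{0<t_1<\dots<t_l}e^{-t_l}\,\de t_1\cdots\de t_l=\lambda^l\Pi(w)
\]
if they are stopped at their last jump. It is at most $\lambda^l\Pi(w)e^{-t}t^l/l!$ if they are required to end at time $t$.

If $i\in V$ and $X^i_t\ne\emptyset$, then an infection path from $(i,0)$ does one of the following.
\begin{itemize}
\item It makes $l<L$ jumps in $V$ and then jumps out of $V$.
\item It makes $L$ jumps in $V$.
\item It reaches time $t$ after $l<L$ jumps, all in $V$.
\end{itemize}
In the first case the last pair has not been crossed before. By \eqref{discrete} it therefore contributes a factor $\lambda\sum_{j\notin V}p_{i_lj}\le s_{i_l}/s(a)$. With \eqref{dual} and $s\ge1$ we obtain
\[
I_N(t)\le a+\frac1{s(a)}\sum_{l<L}Z_l+Z_L+e^{-t}\sum_{l<L}\frac{t^l}{l!}Z_l.
\]
By Lemma~\ref{walks} the last term vanishes along $t=t_N$. The lemma also bounds the other terms as claimed, since $a\le\bar s/s(a)$ and $1+\sum_{l<L}(l+1)!\le(L+1)!$.
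\end{proof}

\subsection{Upper bound by a differential inequality}

Let $u_i(t)=\P(i\in X_t)$. The forward equation of the finite Markov chain $(\G_t,X_t)$ gives
\begin{equation}\label{forward}
u_i'(t)=-u_i(t)+\lambda\sum_{j\ne i}\P\big(i\notin X_t,\,j\in X_t,\,\{i,j\}\in\G_t\big).
\end{equation}
The next lemma closes this equation.

\begin{lemma}\label{pair}
For all $i\ne j$ and $t\ge0$,
\begin{multline*}
\P\big(i\notin X_t,\,j\in X_t,\,\{i,j\}\in\G_t\big)\\
\le p_{ij}u_j(t)+\lambda p_{ij}\int_0^t\big(u_i(v)+u_j(v)\big)(t-v)e^{-\kappa_{ij}(t-v)}\,\de v.
\end{multline*}
\end{lemma}

\begin{proof}
Let $e=\{i,j\}$, and let $U$ be the time of its last update before $t$, with $U=0$ if there is none. Let $\Hs$ be generated by the whole graphical representation except for the coin of $e$ at time $U$ and the attempts of $e$ in $(U,t]$. Given $\Hs$, this coin and these attempts are independent and have their original laws. Let $X'$ be the process that ignores the arrows of $e$ in $(U,t]$. Up to time $t$ it is $\Hs$-measurable and contained in $X$. Therefore
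\[
\P(j\in X'_t,\,e\in\G_t)=p_{ij}\P(j\in X'_t)\le p_{ij}u_j(t).
\]

On the rest of the event in question, $X$ and $X'$ differ at time $t$. They first differ at an arrow of $e$, at a time $v\in(U,t]$. Then $X'_v$ contains one endpoint of $e$ and $X_v$ contains both. As $i\notin X_t$, the vertex $i$ has a recovery mark in $(v,t]$. So $e$ has an arrow in the $\Hs$-measurable set
\[
F=\big\{v\in(U,t]\colon X'_v\cap e\ne\emptyset\text{ and $i$ has a recovery mark in }(v,t]\big\}.
\]
This has probability at most $\lambda p_{ij}\E|F|$. Now $v\in F$ requires that $X_v$ meets $e$, that $e$ does not update in $(v,t]$, and that $i$ has a recovery mark in $(v,t]$. These three events are independent, so
\[
\P(v\in F)\le\big(u_i(v)+u_j(v)\big)\,e^{-\kappa_{ij}(t-v)}\,(t-v).
\]
Integrating over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(b)]
Let $\varphi(t)=1/s(a)+2e^{-\varrho t}$. It suffices to show that $u_i(t)<s_i\varphi(t)$ for all $i$ and $t$. This is clear for $t=0$, and for $i\notin V$ because then $s_i=s(a)$. If it fails, there is a first time $t>0$ at which equality holds for some $i\in V$, and then
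\[
u_i'(t)\ge s_i\varphi'(t)\ge-\tfrac14s_i\varphi(t).
\]
On the other hand, $u_j(v)\le s_j\varphi(t)e^{\varrho(t-v)}$ for all $j$ and $v\le t$. Also $\kappa_{ij}\ge\varkappa(i/N)^{-\gamma\eta}\ge\varkappa\ge2\varrho$, so that $\int_0^\infty ve^{-(\kappa_{ij}-\varrho)v}\,\de v\le4/\kappa_{ij}^2$. Using \eqref{forward} and Lemma~\ref{pair}, and then \eqref{discrete} and $\lambda\le\theta$, we get
\[
\frac{u_i'(t)}{\varphi(t)}\le-s_i+\lambda\sum_jp_{ij}s_j+4\lambda^2\sum_j\frac{p_{ij}(s_i+s_j)}{\kappa_{ij}^2}
\le\Big(-1+\theta+\frac{8\theta^2}{\varkappa^2}\Big)s_i\le-\tfrac12s_i.
\]
This is a contradiction.
\end{proof}

\subsection*{Application of Theorem~\ref{upper} to the slow extinction phases}

Let $\omega>0$, fix $\ell>\omega$, and put
\[
a=\lambda^{1/\ell},\qquad\theta=a^{(\ell-\omega)/2}\ge\lambda,\qquad s(x)=(x\vee a)^{-\chi}.
\]
By \eqref{degree} and $\gamma(1-2\eta^+)\le2\omega$, the left side of \eqref{U2} is at most $Ca^{2\ell}x^{-2\omega}\le Ca^{2(\ell-\omega)}$. So \eqref{U2} holds for small $\lambda$.

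For \eqref{U1} consider $g(x,y)=\lambda y\,p(x,y)s(y)/s(x)$ on $[a,1]^2$. On each side of the diagonal, $\log g$ is an affine function of $(\log x,\log y)$. Hence $g$ attains its maximum at a corner of the square, where
\[
g(1,1)=\beta a^\ell,\quad g(a,a)=\beta a^{\ell+1-\mu-\nu},\quad g(1,a)=\beta a^{\ell+1-\mu-\chi},\quad g(a,1)=\beta a^{\ell+\chi-\mu}.
\]
By \eqref{omega} all four values are at most $\beta a^{\ell-\omega}$. For the last one we need $\chi\ge\mu-\omega$, which follows from $\mu<1$ and $\omega\ge\mu-\frac12$. Consequently, for $x>a$ and small $\lambda$,
\[
\frac\lambda{s(x)}\int_0^1p(x,y)s(y)\,\de y=\frac{g(x,a)}{1-\mu}+\int_a^1g(x,y)\,\frac{\de y}y
\le\beta a^{\ell-\omega}\Big(\frac1{1-\mu}+\log\frac1a\Big)\le\theta.
\]

As $\chi\le1$ we have $\bar s\le1+\log\frac1a$. Choose $L\ge2/(\ell-\omega)$, so that $\theta^L\le a\le a^\chi$. Whatever the sign of $\eta$, Theorem~\ref{upper} now gives
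\[
\rho^+(\lambda)\le C\lambda^{\chi/\ell}\log\tfrac1\lambda\qquad\text{for }\ell>\omega\text{ and small }\lambda.
\]
Here $\rho^\pm$ are well defined by Proposition~\ref{meta}. Theorem~\ref{lower} gives
\[
\rho^-(\lambda)\ge c\,\lambda^{\min\{1,\,1-\mu+\ell\}/\ell}\qquad\text{for }0<\ell<\omega\text{ and small }\lambda.
\]
Letting $\ell\to\omega$ in both bounds shows that $\xi=\chi/\omega$. Together with Proposition~\ref{meta} this proves \eqref{claim}.

\subsection*{Application of Theorem~\ref{upper} to the fast extinction phases}

Let $\eta\ge\frac12$ and $\tau>3$, that is $\gamma<\frac12$. Take the factor, preferential attachment or strong kernel, so that $\mu=\gamma$ and $\nu\le1-\gamma$. With $a=0$ and $s(x)=x^{-1/2}$,
\[
\int_0^1p(x,y)s(y)\,\de y\le\beta x^{\gamma-1}\int_0^xy^{-\gamma-1/2}\,\de y+\beta x^{-\gamma}\int_x^1y^{\gamma-3/2}\,\de y\le\frac{4\beta}{1-2\gamma}\,s(x).
\]
By \eqref{degree} and $2\eta\ge1$, the left side of \eqref{U2} is at most $C\lambda^2$. So for small $\lambda$ Theorem~\ref{upper}(b) applies with $\theta=C\lambda$ and $\bar s=2$, and
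\[
\P(\Text>t)\le NI_N(t)\le4Ne^{-\varrho t}.
\]
Hence $\E\Text\le(1+\log(4N))/\varrho$. This is fast extinction, and the proof of Theorem~\ref{main} is complete.\qed

\end{document}
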